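\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\maxcut}{\ensuremath{\operatorname{Max-Cut}}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Sliding-Window Metric Max-Cut by Random Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Peng and Wang showed that, given a distance oracle, the \maxcut value of a sliding window of points in an arbitrary metric space can be $(1+\epsilon)$-approximated in poly-logarithmic space. Their proof combines smooth histograms, a smoothness bound, a reservoir sampler, streaming $1$-median coresets and an importance-sampling theorem.

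We give a short, self-contained proof of their theorem. Our algorithm has one rule: if a stored point is negligible next to the more recent stored points of the same weight, then a fair coin decides whether it is dropped or its weight is doubled. The analysis consists of an elementary lemma about negligible points and a lemma about one round of coin flips. We prove both in full, the second by adapting ideas of Bei and Wu and of Bender and Krauthgamer. For window size $w$ and aspect ratio $\Delta$, the space is $O(\epsilon^{-2}\log^3 w\,\log(w\Delta))$ words in the worst case.
\end{abstract}

\section{Introduction}

Metric \maxcut asks how to split a finite set $P$ of points from a metric space $(V,\dist)$ into two sides that are as far apart as possible in total. Its optimal value is
\[
    \maxcut(P) := \max_{S\subseteq P}\ \sum_{x\in S}\ \sum_{y\in P\setminus S}\dist(x,y).
\]
In a \emph{sliding-window stream} the points arrive one at a time, and $P$ consists of the last $w$ of them. The task is to estimate $\maxcut(P)$ after each arrival while remembering only a small part of $P$.

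Jiang, Peng and Wang~\cite{JPW25} proved that space $\poly(\epsilon^{-1}\log(w\Delta))$ suffices for a $(1+\epsilon)$-approximation in every metric, where $\Delta$ is the aspect ratio. They first solve the insertion-only problem and then lift the solution to sliding windows. Each step combines a substantial new argument with earlier black boxes. The purpose of this paper is to prove their theorem directly.

\subsection{Our Results}

We work in the model of~\cite{JPW25}.

\begin{definition}[Distance Oracle Model]
\label{def:model}
The stream is a sequence of point identifiers. An oracle, which costs no space, returns the distance between any two points whose identifiers the algorithm holds. Space is counted in words, and a word has room for an identifier or a distance.
\end{definition}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
\label{thm:intro}
In the distance oracle model, $O(\epsilon^{-2}\log^3 w\,\log(w\Delta))$ words suffice to maintain an estimate that, for each window, is a $(1+\epsilon)$-approximation to its \maxcut value with probability at least $2/3$.
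\end{theorem}

This is the main theorem of~\cite{JPW25} (Theorems~1.1 and~4.1 there), with an explicit polynomial. Taking $w$ to be the length of the stream gives their insertion-only theorem too. Their lower bound for dynamic streams is a separate result, which we do not revisit.

\paragraph{Comparison with the Original Proof.}
The proof in~\cite{JPW25}, the only earlier one we know, has five parts:
\begin{enumerate}
    \item the importance-sampling theorem of~\cite{CJK23}, which rests on sampling theorems for dense graphs~\cite{AFKK03,RV07};
    \item a reservoir sampler that approximately realizes the required distribution;
    \item streaming $1$-median coresets~\cite{Chen09}, which supply the sampler's probabilities;
    \item the smooth histogram reduction~\cite{BO10} from sliding windows to insertion-only streams;
    \item a smoothness bound for a perturbed objective, needed because \maxcut itself is not smooth.
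\end{enumerate}
The recent sampling theorem of Bender and Krauthgamer~\cite{BK26} can be substituted for the first part, but this leaves the other four in place. In our proof, parts 2--5 give way to a single eviction rule and Lemma~\ref{lem:light}. Part~1 gives way to Lemma~\ref{lem:halving}, which we prove from scratch in about a page. The space also improves: each insertion-only instance in~\cite{JPW25} runs $\Theta(\epsilon^{-4}\log^8(n\Delta))$ samplers on $n$ points, and every sampler keeps a coreset.

\subsection{Technical Overview}

\paragraph{Evicting Light Points.}
We keep $O(\log w)$ buffers, and a point in buffer $\ell$ has weight $2^\ell$. A point is \emph{light} if its buffer holds many more recent points and it adds little to their total pairwise distance. A light point is evicted, and with probability $1/2$ it moves to the next buffer. In a buffer with no light point, the total pairwise distance grows geometrically as we go back in time, so the buffer is small.

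Two features of this rule keep the analysis short. First, an eviction is justified only by more recent points, and these lie in the window for as long as the evicted point does. Hence the left end of the window needs no treatment. Second, lightness is tested exactly, within one buffer, so nothing has to be estimated. Moreover, the evictions from buffer $\ell$ do not depend on the coins that decide the fate of the evicted points. All coin flips of one buffer can therefore be analyzed as a single simultaneous round.

\paragraph{One Round of Halving.}
It remains to show that such a round barely changes the \maxcut value. The obstacle is that the best cut may be chosen after the coins are seen. A deterministic comparison bounds the change in the optimum by a maximum of signed sums over a box, and the box does not depend on the coins. The contraction principle then reduces this maximum to a variance computation.

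\subsection{Related Work}
\label{sec:related}

Metric \maxcut has a polynomial-time approximation scheme~\cite{FK01}. Before~\cite{JPW25}, streaming $(1+\epsilon)$-approximations were known for Euclidean inputs~\cite{FS05,CJK23,MW25}.

For dense graphs, the number of sampled vertices needed to estimate \maxcut was recently reduced from $O(\epsilon^{-4})$ to $O(\epsilon^{-2})$ by Bender and Krauthgamer~\cite{BK26}, who also treat metrics, by Bei and Wu~\cite{BW26}, and by He~\cite{He26}. The method of Section~\ref{sec:key} is a streamlined combination of the first two works, and we claim no novelty for it. Lemma~\ref{lem:compare} is essentially the quadratic case of the comparison principle of Bei and Wu, who also analyze sampling by repeated halving. Bender and Krauthgamer derive a similar inequality from the minimax theorem and bound it, as we do, by contraction and a second moment. Halving only the low-importance items, with an analysis by contraction, goes back to Talagrand~\cite{Tal90}.

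Our contribution is the eviction rule and the resulting direct reduction from sliding windows to one round of halving. It also has precedents. Chains of buffers with doubling weights are standard in quantile sketches~\cite{KLL16,CKLTV23} and have been used for coresets~\cite{KL19}. Measuring an item against the more recent items in order to handle sliding windows is due to Braverman et al.~\cite{BDM20}; see~\cite{WZZ23} for clustering. Lemma~\ref{lem:light}(a) is a form of the usual sensitivity bound for $1$-median~\cite{LS10}, and both parts of that lemma are time-reversed relatives of estimates used in~\cite{JPW25} to analyze the reservoir sampler.

\section{Preliminaries}

The stream is fixed independently of the algorithm's coins. Points that arrive at different times count as different elements, even if their distance is $0$. The window at time $t$ consists of the last $\min\{t,w\}$ points. As in~\cite{JPW25}, a number $\eta$ is an \emph{$\alpha$-approximation} to $M$ if $\eta\le M\le\alpha\eta$. Logarithms are to base $2$.

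\begin{definition}[Weighted \maxcut and Total Distance]
For a finite point set $W$ and weights $u\in\R_{\ge0}^W$, let
\[
    \maxcut(u) := \max_{S\subseteq W}\sum_{x\in S}\sum_{y\in W\setminus S}u_xu_y\dist(x,y),
    \qquad
    Q(u) := \frac12\sum_{x,y\in W}u_xu_y\dist(x,y).
\]
When all weights are $1$ we write $\maxcut(W)$ and $Q(W)$.
\end{definition}

A uniformly random cut separates each pair with probability $1/2$, so
\begin{equation}
\label{eq:half}
    Q(W)\le 2\maxcut(W).
\end{equation}

\section{An Algorithm for Sliding-Window Streams}

The rest of the paper proves the following theorem.

\begin{theorem}
\label{thm:main}
Let $(V,\dist)$ be a metric space, and consider a stream of its points whose non-zero pairwise distances lie in $[1,\Delta]$. There is an algorithm in the distance oracle model that, given $\epsilon\in(0,1)$ and $w\ge1$, reports a number after every arrival, such that for each window $W$ the reported number is a $(1+\epsilon)$-approximation to $\maxcut(W)$ with probability at least $2/3$. The algorithm always uses $O(\epsilon^{-2}\log^3(2w)\log(2w\Delta))$ words.
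\end{theorem}

Throughout, we set
\[
    L:=\lceil\log(6w)\rceil
    \qquad\text{and}\qquad
    m:=\lceil(300L/\epsilon)^2\rceil .
\]

\subsection{Some Tools}

\begin{definition}[Light Point]
For a set $B$ of stream points and $x\in B$, let $B[x]$ consist of $x$ and the points of $B$ that arrived after $x$ in the stream. We call $x$ \emph{light} in $B$ if
\[
    |B[x]|\ge m
    \qquad\text{and}\qquad
    \sum_{z\in B[x]}\dist(x,z)\le \frac{Q(B[x])}{m}.
\]
\end{definition}

\begin{lemma}[Light Points]
\label{lem:light}
Let $B$ be a set of at most $w$ stream points.
\begin{enumerate}
    \item[(a)] If $x$ is light in $B$, then $\dist(x,y)\le\frac2m\sum_{z\in B[x]}\dist(z,y)$ for every $y\in V$.
    \item[(b)] If $B$ has no light point, then $|B|\le m\log(2w^2\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $k:=|B[x]|\ge m$ and $c:=\sum_{z\in B[x]}\dist(z,y)$. Applying the triangle inequality through $y$ to every pair in $B[x]$ gives $Q(B[x])\le kc$. Hence
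\[
    k\cdot\dist(x,y)\le\sum_{z\in B[x]}\bigl(\dist(x,z)+\dist(z,y)\bigr)\le\frac{kc}{m}+c\le\frac{2kc}{m}.
\]

(b) We may assume $|B|\ge m$. Let $Q_k$ be the value of $Q$ on the $k$ most recent points of $B$. For $m\le k\le|B|$, the $k$-th most recent point is not light, which means that $Q_k-Q_{k-1}>Q_k/m$. In particular $Q_m>0$, so $Q_m\ge1$. Also $Q_k\ge(1+1/m)Q_{k-1}\ge2^{1/m}Q_{k-1}$ for these $k$. Therefore $2^{(|B|-m)/m}\le Q(B)\le w^2\Delta$.
\end{proof}

Our key lemma says that points with the property in (a) can be halved at random. We prove it in Section~\ref{sec:key}, after deriving the theorem.

\begin{lemma}[Random Halving]
\label{lem:halving}
Let $W$ be a finite point set, and let $u\in\R_{\ge0}^W$, $Y\subseteq W$ and $\gamma>0$ satisfy
\begin{equation}
\label{eq:small}
    u_x\dist(x,y)\le\gamma\sum_{z\in W}u_z\dist(z,y)
    \qquad\text{for all } x\in Y,\ y\in W.
\end{equation}
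Let $(\sigma_x)_{x\in Y}$ be independent uniform signs. Put $v_x:=(1+\sigma_x)u_x$ for $x\in Y$, and $v_x:=u_x$ otherwise. Then
\[
    \E\,Q(v)=Q(u)
    \qquad\text{and}\qquad
    \E\,\bigl|\maxcut(v)-\maxcut(u)\bigr|\le5\sqrt\gamma\cdot Q(u).
\]
\end{lemma}

\subsection{The Algorithm}

The procedure is given in Algorithm~\ref{alg:main}. Each stored point carries its identifier and its age, from which we read off the order of arrival and the moment the point leaves the window. The algorithm needs to know neither $\Delta$ nor the length of the stream.

\begin{algorithm}[ht]
    \caption{Estimating \maxcut over a sliding window.}
    \label{alg:main}
    \DontPrintSemicolon
    $B_0,\dots,B_L\gets\emptyset$\;
    \ForEach{arriving point $p$}{
        delete the point that has just left the window, if it is stored\;
        insert $p$ into $B_0$\;
        \For{$\ell=0,\dots,L-1$}{
            \While{$B_\ell$ has a light point}{
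                \emph{evict} the oldest light point $x$ from $B_\ell$\;
                toss a fair coin, and on heads insert $x$ into $B_{\ell+1}$\;
            }
        }
        $B_L\gets\emptyset$\;
        let $\hat u$ give weight $2^\ell$ to each point of $B_\ell$, for $0\le\ell<L$\;
        report $\eta:=\maxcut(\hat u)/(1+\epsilon/3)$\;
    }
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Space.}
At the end of an update no buffer has a light point, so by Lemma~\ref{lem:light}(b) at most $Lm\log(2w^2\Delta)$ points are stored. The next update adds one point and otherwise only moves or deletes points. Lightness is tested with oracle queries and a constant number of running sums. We compute $\maxcut(\hat u)$ in the same way by going through all cuts, which takes one more bit per stored point. (As in~\cite{JPW25}, running time is not restricted.) The total is $O(\epsilon^{-2}\log^3(2w)\log(2w\Delta))$ words.

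\paragraph{Rounds.}
Draw the coins in advance, as an independent uniform sign $\sigma_{\ell,x}$ for every level $0\le\ell<L$ and stream point $x$. If $x$ is evicted from $B_\ell$, which happens at most once, then it enters $B_{\ell+1}$ exactly when $\sigma_{\ell,x}=+1$. Points only move upwards and the eviction rule is deterministic. So, by induction on $\ell$, \emph{the entire history of $B_\ell$, including its evictions, is determined by the signs of the levels below $\ell$.}

Fix a time $t$, let $W$ be its window, and put $M:=\maxcut(W)$. Let $X_\ell$ be the set of points of $W$ that have entered $B_\ell$ by the end of update $t$, and let $Y_\ell\subseteq X_\ell$ be those that have also been evicted from it by then. Define weight vectors $u^0,\dots,u^L$ on $W$ by
\[
    u^0_x:=1,
    \qquad
    u^{\ell+1}_x:=
    \begin{cases}
        (1+\sigma_{\ell,x})\,u^\ell_x, & x\in Y_\ell,\\
        u^\ell_x, & x\notin Y_\ell.
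    \end{cases}
\]
By induction, $u^\ell_x$ equals $2^\ell$ if $x\in X_\ell$, equals $2^j$ if $x\in X_j\setminus Y_j$ for some $j<\ell$, and is $0$ otherwise. For $j<L$, the set $X_j\setminus Y_j$ is the content of $B_j$ after update $t$. Hence $\maxcut(\hat u)=\maxcut(u^L)$ whenever $X_L=\emptyset$. A point reaches $B_L$ only if all its $L$ signs are $+1$, so
\begin{equation}
\label{eq:overflow}
    \Pr[X_L\ne\emptyset]\le w2^{-L}\le1/6 .
\end{equation}

\paragraph{Error.}
Fix $\ell<L$ and condition on the signs of the levels below $\ell$. This fixes $X_\ell$, $Y_\ell$ and $u^\ell$, while the signs of level $\ell$ remain independent and uniform. Take $x\in Y_\ell$, and consider the set $B_\ell[x]$ just before $x$ was evicted. Its points arrived no earlier than $x\in W$ and no later than time $t$, so they lie in $W$. They therefore lie in $X_\ell$, and all have weight $2^\ell$ in $u^\ell$. By Lemma~\ref{lem:light}(a),
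\[
    u^\ell_x\dist(x,y)\le\frac2m\sum_{z\in W}u^\ell_z\dist(z,y)
    \qquad\text{for all } y\in W .
\]
Thus Lemma~\ref{lem:halving} applies to the step from $u^\ell$ to $u^{\ell+1}$, with $\gamma=2/m$. Its first conclusion gives $\E\,Q(u^\ell)=Q(W)$ for every $\ell$. Summing its second conclusion over the levels and using~\eqref{eq:half}, we get
\[
    \E\,\bigl|\maxcut(u^L)-M\bigr|
    \le 5L\sqrt{2/m}\cdot Q(W)
    \le\frac{15L}{\sqrt m}\,M
    \le\frac{\epsilon}{20}\,M .
\]
By Markov's inequality, the error exceeds $\epsilon M/3$ with probability at most $1/6$. (If $M=0$, the error is always $0$.) Together with~\eqref{eq:overflow}, this shows that $|\maxcut(\hat u)-M|\le\epsilon M/3$ with probability at least $2/3$. In that case
\[
    \frac{M}{1+\epsilon}\le\frac{1-\epsilon/3}{1+\epsilon/3}\,M\le\eta\le M,
\]
where the first inequality uses $\epsilon\le1$. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:halving}. \qed

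\subsection{Proof of Key Lemma~\ref{lem:halving}}
\label{sec:key}

Let $D:=(\dist(x,y))_{x,y\in W}$, a symmetric matrix with zero diagonal. We first compare the optima of two arbitrary weightings; see Section~\ref{sec:related} for the relation to~\cite{BW26,BK26}.

\begin{lemma}[Comparison]
\label{lem:compare}
For all $a,b\in\R_{\ge0}^W$ there is $h\in\R^W$, with $|h_x|\le a_x+b_x$ for every $x$, such that
\[
    4\bigl(\maxcut(a)-\maxcut(b)\bigr)\le(a-b)^\top D(a+b)+\sum_{x\in W}(a_x-b_x)\,|(Dh)_x| .
\]
\end{lemma}

\begin{proof}
Encode a cut under the weights $a$ by the vector $s$ with $s_x=a_x$ on one side and $s_x=-a_x$ on the other. The value of the cut is $\frac14(a^\top Da-s^\top Ds)$. Let $s$ encode a maximum cut. Among all vectors $r$ with $r_x=\pm b_x$ for every $x$, choose one that minimizes $(s+r)^\top D(s+r)$, and put $h:=s+r$.

Since $D_{xx}=0$, reversing the sign of $r_x$ changes $h^\top Dh$ by $-4r_x(Dh)_x$. By minimality $r_x(Dh)_x\le0$, that is, $r_x(Dh)_x=-b_x|(Dh)_x|$. Also $-s_x(Dh)_x\le a_x|(Dh)_x|$. As $r$ encodes a cut under the weights $b$,
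\begin{align*}
    4\bigl(\maxcut(a)-\maxcut(b)\bigr)
    &\le (a^\top Da-b^\top Db)+(r^\top Dr-s^\top Ds)\\
    &= (a-b)^\top D(a+b)+(r-s)^\top Dh\\
    &\le (a-b)^\top D(a+b)+\sum_{x\in W}(a_x-b_x)\,|(Dh)_x| . \qedhere
\end{align*}
\end{proof}

The absolute values will be removed by a basic case of the contraction principle~\cite{LT91}. We include its standard proof.

\begin{fact}[Contraction]
\label{fact:contraction}
If $T\subseteq\R^Y$ is non-empty and compact and $(\sigma_x)_{x\in Y}$ are independent uniform signs, then
$\E\max_{t\in T}\sum_x\sigma_x|t_x|\le\E\max_{t\in T}\sum_x\sigma_xt_x$.
\end{fact}

\begin{proof}
We remove the absolute values one coordinate at a time. Fix $x$ and all signs other than $\sigma_x$, and let $\phi(t)$ be the sum of the other terms in their current form. Then
\begin{align*}
    2\,\E_{\sigma_x}\max_t\bigl(\phi(t)+\sigma_x|t_x|\bigr)
    &=\max_{t,t'}\bigl(\phi(t)+\phi(t')+|t_x|-|t'_x|\bigr)\\
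    &\le\max_{t,t'}\bigl(\phi(t)+\phi(t')+t_x-t'_x\bigr)
    =2\,\E_{\sigma_x}\max_t\bigl(\phi(t)+\sigma_xt_x\bigr).
\end{align*}
The inequality holds because $|t_x|-|t'_x|\le|t_x-t'_x|$ and we may exchange $t$ with $t'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
For $x\ne y$, independence gives $\E[v_xv_y]=u_xu_y$. Hence $\E\,Q(v)=Q(u)$.

Put $\xi:=v-u$, so that $\xi_x=\sigma_xu_x$ on $Y$ and $\xi_x=0$ elsewhere. Consider the box $H:=\{h\in\R^W:|h_x|\le3u_x\text{ for all }x\}$, which does not depend on the signs, and define
\[
    N:=\max_{h\in H}\xi^\top Dh=3\sum_{y\in W}u_y|(D\xi)_y|,
    \qquad
    Z_\pm:=\max_{h\in H}\sum_{x\in Y}\pm\xi_x|(Dh)_x| .
\]
Both $Z_+$ and $Z_-$ are non-negative, as $0\in H$. Apply Lemma~\ref{lem:compare} to $(v,u)$ and to $(u,v)$. Since $0\le v\le2u$, the box $H$ contains $\pm(u+v)$ and both resulting vectors $h$. Thus
\[
    4\,\bigl|\maxcut(v)-\maxcut(u)\bigr|\le N+Z_++Z_- .
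\]
The variables $Z_+$ and $Z_-$ have the same distribution, and Fact~\ref{fact:contraction} with $T=\{(u_x(Dh)_x)_{x\in Y}:h\in H\}$ gives $\E Z_+\le\E N$.

Finally, assumption~\eqref{eq:small} says that $u_xD_{xy}\le\gamma(Du)_y$ for all $x\in Y$ and $y\in W$. By Cauchy--Schwarz and the independence of the signs,
\[
    \bigl(\E|(D\xi)_y|\bigr)^2
    \le\E\bigl[(D\xi)_y^2\bigr]
    =\sum_{x\in Y}(u_xD_{xy})^2
    \le\gamma\,(Du)_y\sum_{x\in Y}u_xD_{xy}
    \le\gamma\,(Du)_y^2 .
\]
Therefore $\E N\le3\sqrt\gamma\cdot u^\top Du=6\sqrt\gamma\cdot Q(u)$, and
\[
    \E\,\bigl|\maxcut(v)-\maxcut(u)\bigr|\le\tfrac34\,\E N\le5\sqrt\gamma\cdot Q(u). \qedhere
\]
\end{proof}

\end{document}
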